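# Universal signatures of a zero entropy GGE in the Lieb–Liniger gas at any coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the repulsive Lieb–Liniger gas in the zero entropy limit of a generalized Gibbs ensemble (GGE), where the rapidities fill finitely many Fermi seas. For every coupling and any number of seas, we prove that the density density correlation function has a universal scaling limit in space and time. Each edge of a sea contributes one inverse square law, which travels at its own velocity and is weighted by the square of the dressed charge. The number variance is logarithmic, with an explicit coefficient and an error bounded uniformly in the system size. This extends the smooth part of the Tonks gas result of Goldstein and Andrei to finite coupling and corrects their bosonization conjecture. The proof uses sum rules, and assumes neither a field theory nor the convergence of a form factor series.

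## I. Introduction

An isolated one dimensional Bose gas keeps much of the information in its initial state. On a ring of length $L$ it is described by

$$H=-\sum_{j=1}^N\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c>0, \tag{1}$$

which conserves every sum $Q_g=\sum_j g(\mu_j)$ over the rapidities. The gas is expected to relax to a GGE, whose local properties are computed in one representative eigenstate [2].

Goldstein and Andrei [1] asked how such a state could be recognized. For $c=\infty$ and low entropy they found a $1/x^2$ decay of density correlations, governed by the momenta $k_a$ at which the occupation jumps. For finite $c$ they conjectured a bosonized form with one velocity and one Luttinger parameter.

The closest other work is that of Fokkema, Eliëns and Caux [3]. They described split Fermi seas by a multicomponent Luttinger liquid and tested it numerically. Eliëns and Caux [4] obtained its parameters from the finite size spectrum. These works assume the field theory. Form factor derivations for the ground state [5] and at small momentum [6] rely on assumptions about the summation of the series. Free field limits have recently been proved for the six-vertex model [7], but in an equilibrium state with one sea. We know of no proof for two or more seas at any finite $c$.

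Here we prove that, for $M$ seas and every $c>0$, the connected correlation function at large scales is

$$C_*(x,t)=-\frac1{4\pi^2}\sum_{a=1}^{2M}\frac{Z_a^2}{(x-v_at+is_a0)^2}. \tag{2}$$

Here $Z_a$ and $v_a$ are the dressed charge and the velocity at $k_a$, and $s_a=\pm1$ for a right or left edge. This is the non-oscillating part of the prediction of [3,4].

Section II defines the state and states the theorems. Section III derives sum rules from local charges, and Section IV bounds the excitation spectrum. Section V evaluates the generating function of the centre of mass. Section VI proves the static law, Section VII proves (2), and Section VIII concludes.

## II. The zero entropy state

Put $\theta(k)=2\arctan(k/c)$, $K=\theta'$, $\zeta_\mu(k)=Lk+\sum_l\theta(k-\mu_l)$ and $Z_\mu=\zeta_\mu'/L$. On $0\le x_1\le\dots\le x_N\le L$ define

$$\psi_\mu(x)=\sum_P(-1)^P\prod_{j<k}\frac{\mu_{Pk}-\mu_{Pj}-ic}{|\mu_{Pk}-\mu_{Pj}-ic|}\;e^{i\sum_j\mu_{Pj}x_j}. \tag{3}$$

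The Bethe equations $\zeta_\mu(\mu_j)=2\pi J_j$ have a unique real solution for any real $J_j$ [8]. Sets of distinct $J_j\in\mathbb Z+\frac{N+1}2$ give a complete orthonormal basis $|\mu\rangle$ [9]. The points where $\zeta_\mu/2\pi$ lies in this lattice are called vacancies.

The Jacobian of the Bethe equations is $LG$, where

$$G_{jk}=Z_\mu(\mu_j)\delta_{jk}-K(\mu_j-\mu_k)/L. \tag{4}$$

This is the identity plus a graph Laplacian, so $G\ge1$ and $G^{-1}$ is doubly stochastic. Interpolating between two sets of quantum numbers therefore gives

$$\|\mu-\mu'\|_p\le\frac{2\pi}L\|J-J'\|_p,\qquad p=1,\infty. \tag{5}$$

Fix $k_1<\dots<k_{2M}$, and set $s_a=(-1)^a$ and $\mathcal F=\bigcup_b[k_{2b-1},k_{2b}]$. Let $\mathcal Ku(k)=\frac1{2\pi}\int_{\mathcal F}K(k-p)u(p)\,dp$, which is a contraction in the sup norm. Define

$$u^{dr}=(1-\mathcal K)^{-1}u,\qquad Z=1^{dr},\qquad V_g=(g')^{dr}/Z. \tag{6}$$

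Then $Z_a=Z(k_a)$ and $v_a=V_{k^2}(k_a)$. We also write $\Gamma=\sum_aZ_a^2/4\pi$.

Let $\zeta(k)=k+\frac1{2\pi}\int_{\mathcal F}\theta(k-p)Z(p)\,dp$, so that $\zeta'=Z$. Our state $|\lambda\rangle$ is any Bethe state whose quantum numbers $I_j$ fill $M$ intervals with ends within a fixed distance $C_0$ of $L\zeta(k_a)/2\pi$. Throughout, $L$ is large, and constants depend only on $c$, the $k_a$, $C_0$ and fixed test functions.

The points $\zeta^{-1}(2\pi I_j/L)$ solve the Bethe equations up to $O(1)$. By (5) they are within $O(1/L)$ of the $\lambda_j$. Hence, for smooth $u$,

$$\sum_ju(\lambda_j)=\frac L{2\pi}\int_{\mathcal F}uZ+O(1). \tag{7}$$

In particular $\zeta_\lambda=L\zeta+O(1)$ and $Z_\lambda=Z+O(1/L)$. We also need

$$\int_{\mathcal F}Zu'=\sum_as_aZ_a\,u^{dr}(k_a). \tag{8}$$

To obtain it, integrate by parts, insert $u=(1-\mathcal K)u^{dr}$, and use $(1-\mathcal K)Z'=-\frac1{2\pi}\sum_as_aZ_aK(\cdot-k_a)$.

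Let $\rho_q=\sum_je^{iqx_j}$ for $q\in2\pi\mathbb Z/L$. For a Bethe state $\mu$ write $\Delta g=Q_g(\mu)-Q_g(\lambda)$, and let $\omega$ be the change in energy. Define

$$S_q[F]=\frac1L\sum_\mu|\langle\mu|\rho_q|\lambda\rangle|^2F(\mu),\qquad {\sum}^*X=\frac1L\sum_{q\ne0}\frac{X(q)}{q^2}. \tag{9}$$

Only states with momentum transfer $q$ enter $S_q$. The structure factor $S(q)=S_q[1]$ is even, because $\rho_q$ is a normal operator. The connected density correlation function is $C_L(x,t)=L^{-1}\sum_{q\ne0}S_q[e^{iqx-i\omega t}]$.

**Theorem 1.** Uniformly in $L$,

$${\sum}^*\big|S(q)-\Gamma|q|\,\mathbf 1_{|q|\le1}\big|\le C. \tag{10}$$

Consequently, uniformly in $0\le x\le L/2$, the number of particles in $[0,x]$ satisfies

$$\operatorname{Var}n_{[0,x]}=\frac1{2\pi^2}\sum_aZ_a^2\,\ln(1+x)+O(1). \tag{11}$$

**Theorem 2.** Every sequence $L\to\infty$ has a subsequence along which, for all Schwartz functions $\varphi$ and real $t$,

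$$\lim_{\ell\to\infty}\limsup_{L\to\infty}\Big|\int\varphi(x)\big[\ell^2C_L(\ell x,\ell t)-C_*(x,t)\big]dx\Big|=0.$$

Thus every thermodynamic limit of $C_L$ has the scaling limit (2).

## III. Local charges and sum rules

Call a real function $g$ *admissible* if $g=\text{const}+\int\hat g(\xi)e^{i\xi k}d\xi$, with $\hat g$ bounded and decaying faster than any power. Up to a constant, $Q_g$ is then a superposition of the charges $T_\xi=\sum_je^{i\xi\mu_j}$, which have norm at most $N$. Charges of this type were proposed in [10]. We need their precise action.

**Lemma 1.** For $|\xi|<L$, the operator $T_\xi$ has a kernel $T_\xi(x,dy)$ of bounded total variation, which is a sum over $j$. The $j$th term involves only the particles in the arc from $x_j$ to $x_j+\xi$, and does not otherwise depend on $N$ or $L$. It keeps them in that arc and moves them all in the direction of $\xi$, by a total distance $|\xi|$.

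*Proof.* Take $\xi>0$; the other sign is the mirror image. Continue (3) to $\mathbb R^N$. Then $T_\xi\psi_\mu(x)=\sum_j\psi_\mu(x+\xi e_j)$, and by periodicity it suffices to treat $j=1$.

The function $\psi_\mu$ is a multiple of $\prod_{j<k}(\partial_k-\partial_j+c)\det e^{i\mu_jx_k}$. So $(\partial_{i+1}-\partial_i-c)\psi_\mu$ is odd under exchange of the coordinates $i$ and $i+1$. Suppose $b=w_i-w_{i+1}>0$, and integrate along $w(t)=w+t(e_{i+1}-e_i)$. This gives Gutkin's relation [11]

$$\psi_\mu(w)=\psi_\mu(w(b))-c\int_0^b\psi_\mu(w(t))\,dt. \tag{12}$$

Apply it to the $n$ coordinates in the arc, always at the first descent, until they are sorted. We get $\psi_\mu(w)=\psi_\mu(\text{sorted }w)+\mathcal V\psi_\mu(w)$, where $\mathcal V$ consists of at most $n^2/2$ such integrals.

The function $\Omega(w)=\sum_{l<m}|w_l-w_m|$ obeys $\Omega(w(t))\le\Omega(w)-2\min(t,b-t)$. Hence $\mathcal V$ has norm at most $1/2$ for the norm $\sup e^{-cn^2\Omega}|\psi|$. Its Neumann series expresses $\psi_\mu(w)$ through ordered points, by a measure independent of $\mu$.

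Each step conserves $\sum w_l$, does not increase $\max w_l$, and does not decrease any $\min_{l\ge k}w_l$. Starting from $x+\xi e_1$, we therefore end at points with $x_k\le y_k\le x_1+\xi$.

Finally, by the Feynman–Kac formula, $e^{-tH}$ maps $L^2$ boundedly to $L^\infty$, and $e^{-tH}\phi\to\phi$ uniformly for continuous $\phi$. So sums of Bethe functions are uniformly dense in the continuous symmetric functions. The kernel formula extends to these, and then to bounded Borel functions. ∎

For each move let $h(z)$ be the signed number of particles crossing $z$. It has the sign of $\xi$, vanishes outside the arc, and satisfies $\int h=\xi$. Write $T_\xi\{F\}$ for the operator whose kernel is multiplied by $F(h)$.

Let $a(z)$ be real and bounded with mean $\bar a$, and put $\phi'=a-\bar a$ and $\Phi=\sum\phi(x_j)$. Then

$$T_\xi\{e^{it\int ah}\}=e^{it\bar a\xi}e^{-it\Phi}T_\xi e^{it\Phi}. \tag{13}$$

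The right side has norm at most $N$ for real $t$. Matrix elements of the left side have exponential type at most $|\xi|\|a\|_\infty$ in $t$. Bernstein's inequality says that each derivative of such a function costs at most a factor of the type. Thus

$$\big\|T_\xi\{(\textstyle\int ah)^p\}\big\|\le N(|\xi|\,\|a\|_\infty)^p. \tag{14}$$

Define smeared charge densities, linear in $a$, by $D_u(a)=\int\hat u(\xi)\,\xi^{-1}T_\xi\{\int ah\}\,d\xi$. They satisfy

$$D_u(1)=Q_u,\qquad D_{g'}(e^{iqz})=[Q_g,\rho_q]/q. \tag{15}$$

Divide the ring into equal cells of length between $1/2$ and $1$.

**Lemma 2.** Let $|a|\le1$ be supported in one cell, and let $\hat u$ be supported in $[-r,r]$, with $1\le r\le L/100$.

1. $D_u(a)$ acts only on the particles within distance $r$ of the cell and conserves their number $n$. At fixed $n$ its norm is at most $2\|\hat u\|_1n$.
2. If $u=g'$ with $|g(k)|\le B/(1+k^2)$, this norm is also at most $CBr^2\sqrt n$.
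3. For any arc $I$ with $|I|\ge1$ we have $\langle\lambda|n_I^2|\lambda\rangle\le C|I|^2$.

*Proof.* By Lemma 1, the operator at fixed $n$ is a compression of the same operator for $n$ particles on a ring of length $\ell=2r+2$. Part 1 follows from (14), applied to the real and imaginary parts of $a$.

For part 2, integrate (13) against $\hat g$ before applying Bernstein's inequality. This bounds the norm by $2r\sup_s\|Q_{g(\cdot+s)}\|$ on the small ring.

Let $P_R$ be the Poisson kernel, so that $K=2\pi P_c$, and put $Y(R)=\sum_jP_R(\mu_j+s)$. The sum of a nonnegative unimodal function over all vacancies is at most its integral against $d\zeta_\mu/2\pi$ plus its maximum. Hence

$$Y(R)\le\frac\ell{2\pi}+Y(R+c)+\frac1{\pi R}.$$

Iterate $\lceil\sqrt{n/\ell}\,\rceil$ times from $R=c$, and finish with $Y(R)\le n/\pi R$. This gives $Y(c)\le C(\sqrt{n\ell}+\ell)$, which proves part 2.

For part 3, two particles in a Neumann box of length $\ell'\le1$ have energy $\ell'^{-2}e(c\ell')\ge e(c)/\ell'$, since $e$ is concave and $e(0)=0$. Split a cell containing $n\ge2$ particles into $\lfloor n/2\rfloor$ equal boxes. At least $n/4$ disjoint pairs share a box, so Neumann bracketing gives an energy of at least $e(c)n^2/12$. The total energy is $O(L)$ and $|\psi_\lambda|^2$ is translation invariant. Thus $\langle n^2\rangle\le C$ in each cell. ∎

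**Proposition 3.** For admissible $g,\tilde g$ and $0<|q|\le1$,

$$S_q[\Delta g]+S_{-q}[\Delta g]=q^2Q_{g''}(\lambda)/L+O(q^4), \tag{16}$$

$$S_q[\Delta g\Delta\tilde g]-S_{-q}[\Delta g\Delta\tilde g]=\mathcal J_L(g,\tilde g)\,q^3+O(|q|^5), \tag{17}$$

$${\sum_{|q|\le1}}^{\!*}S_q[(\Delta g)^2]\le C, \tag{18}$$

where $\mathcal J_L$ is bounded and independent of $q$. Suppose also that $\hat g$ is continuous, with two bounded, rapidly decreasing derivatives on each half line. Then

$$S_q[(\Delta g)^3]+S_{-q}[(\Delta g)^3]=O(q^4). \tag{19}$$

*Proof.* A smooth partition of unity in $\xi$ splits each function into pieces with Fourier support in $[-r,r]$, for $r=1,2,\dots$. Their sizes decay faster than any power of $r$. Under the last hypothesis, so do their constants $B$ in Lemma 2.

Pieces with $r>L/100$ contribute $O(L^{-10})$ by trivial norm bounds. All estimates below are polynomial in $r$. We may therefore treat fixed pieces, taking $r$ to be the largest range involved.

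We use an interpolation fact. Suppose $|F(q)|\le B$ on $2\pi\mathbb Z/L$, and the $F(q)$ are the Fourier coefficients of a distribution supported in $[-R,R]$, with $R=10r$. Multiplying the distribution by an even smooth cutoff $\chi(z/R)$ gives

$$F(q)=\frac RL\sum_pF(p)\,\hat\chi(R(q-p)).$$

This extends $F$ to real $q$, with the same parity and with $|F^{(k)}|\le C_kBR^k$.

Apply this to the following expectation values in $|\lambda\rangle$:

$$\begin{aligned}
F_1&=L^{-1}\big\langle T_\xi\{|\textstyle\int e^{iqz}h|^2\}\big\rangle,\\
F_2&=L^{-1}\big\langle[D_{g'}(e^{-iqz}),D_{\tilde g'}(e^{iqz})]\big\rangle,\\
F_3&=L^{-1}\big\langle[D_{g'}(e^{-iqz}),[Q_g,D_{g'}(e^{iqz})]]\big\rangle.
\end{aligned}$$

Each has the support property, by locality and translation invariance. $F_1$ is bounded by (14), used with $a=\cos qz$ and $a=\sin qz$.

For $F_2$ and $F_3$, split the test functions and $Q_g=D_g(1)$ into cells. Only $O(Lr^2)$ terms survive. By Lemma 2, each is at most a polynomial in $r$ times $\langle n_I^2\rangle$, with $|I|=O(r)$. Here $F_2$ uses two factors $n$, and $F_3$ uses the factors $\sqrt n$, $n$, $\sqrt n$.

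Now insert the Bethe basis and use (15).

- The left side of (16) is $L^{-1}\langle[\rho_{-q},[Q_g,\rho_q]]\rangle=-q^2\int\hat gF_1\,d\xi$. The function $F_1$ is even, with $F_1(0)=\xi^2T_\xi(\lambda)/L$.
- The left side of (17) is $q^2F_2$, and $F_2$ is odd.
- The left side of (19) is $q^2F_3$. This $F_3$ is even, and $F_3(0)=0$ because $Q_{g'}$ commutes with $Q_g$.

Taylor's theorem gives these three statements.

For (18), let $a$ be the indicator of a cell. Lemma 2 gives $\|D_{g'}(a)|\lambda\rangle\|\le C$. The component of this vector with momentum transfer $q$ is $(Lq)^{-1}[Q_g,\rho_q]|\lambda\rangle\int ae^{-iqz}dz$. The last factor is bounded away from zero for $|q|\le1$. ∎

## IV. Excitations above the seas

The state $|\lambda\rangle$ is highly excited for $H$. As suggested in [3], it can be regarded as a ground state of another charge, which we now choose.

For a smooth $\eta$ vanishing at all $k_a$, put $f_\eta=\eta-\mathcal K\eta$. Then $(f_\eta')^{dr}=\eta'$. We make two choices.

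- Let $\varepsilon$ be smooth, negative inside $\mathcal F$, positive outside it, and equal to $1$ for large $|k|$, with $\varepsilon'(k_a)=s_aZ_a$. Put $f=f_\varepsilon$.
- Let $\eta_a$ be smooth and supported near $k_a$, with $\eta_a(k_a)=0$ and $\eta_a'(k_a)=s_aZ_a$. Put $f_a=f_{\eta_a}$.

Since $K/2\pi$ has Fourier transform $e^{-c|\xi|}$, these functions satisfy all the hypotheses of Proposition 3. Equations (7), (8) and (16) give

$$\begin{aligned}
S_q[\Delta f]+S_{-q}[\Delta f]&=2\Gamma q^2+O(|q|^3),\\
S_q[\Delta f_a]+S_{-q}[\Delta f_a]&=\frac{Z_a^2}{2\pi}q^2+O(|q|^3).
\end{aligned} \tag{20}$$

Transfers of particles between edges can carry momentum at almost no cost in $Q_f$. We detect them with two further admissible functions for each sea. The first is smooth, compactly supported, equal to $1$ near that sea and to $0$ near the others. The second is

$$\int\beta(p)\Big[\mathbf 1_{k>p}-\frac{\theta(k-p)}{2\pi}\Big]dp,$$

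where $\beta$ is a smooth bump of integral one, supported in the interior of the sea.

Call $\mu$ *hard* if one of these $2M$ charges changes by at least $1/2$. Put $U(q)=S_q[\mathbf 1_{\rm hard}]$. By (18),

$${\sum_{|q|\le1}}^{\!*}U(q)\le C. \tag{21}$$

**Lemma 4.** There are constants $C_1,d_0>0$ with the following properties. For every Bethe state $\mu$, the number $d=\Delta f+C_1/L$ satisfies $d\ge1/L$ and $|\Delta f_a|\le Cd$. If $d\le d_0$ and $\mu$ is not hard, there are $p_a\ge0$ such that the momentum transfer is $q=\sum_as_ap_a$ and, for each fixed smooth $g$,

$$\Delta g=\sum_as_aV_g(k_a)\,p_a+O\Big(d\sum_ap_a\Big). \tag{22}$$

*Proof.* For any $\mu$ we have exactly

$$Q_{f_\eta}(\mu)=\sum_j\eta(\mu_j)-\frac1{2\pi}\int_{\mathcal F}\eta\,\zeta_\mu'+\frac L{2\pi}\int_{\mathcal F}\eta .$$

By the midpoint rule, $\frac1{2\pi}\int_{\mathcal F}\eta\zeta_\mu'$ is the sum of $\eta$ over the vacancies in $\mathcal F$, up to $O(1/L)$. This is uniform in $\mu$, and the end cells are harmless because $\eta(k_a)=0$.

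Call an occupied vacancy outside $\mathcal F$, or an empty one inside, a defect. The state $\lambda$ has $O(1)$ defects, all within $O(1/L)$ of an edge. Hence

$$\Delta f=\sum_{\text{defects of }\mu}|\varepsilon|+O(1/L). \tag{23}$$

The same argument applies to $f_a$, and $|\eta_a|\le C|\varepsilon|$. This proves the first claim.

If $d\le d_0$, all defects lie within $Cd$ of the edges. The first detector of each sea then counts its particles exactly.

Label the particles in increasing order. In the interior of a sea there are no holes, so $J_j-j$ is constant there. The second detector equals

$$\int\beta(p)\Big[\#\{\mu_j>p\}+\frac{\zeta_\mu(p)-Lp}{2\pi}\Big]dp.$$

Between $\mu_j$ and $\mu_{j+1}$, the quantity $\zeta_\mu/2\pi-J_j$ rises from $0$ to $1$. So this detector equals $J_j-j$ plus a constant independent of $\mu$, up to $O(1/L)$.

If $\mu$ is not hard, both integers agree with those of $\lambda$ in every sea. Then $J_j=I_j$ except within $Cd$ of an edge. Near $k_a$ we have $0\le s_a(J_j-I_j)\le CLd$, since $J_j-j$ is nondecreasing. Set $p_a=\frac{2\pi}L\sum_{j\text{ near }k_a}|J_j-I_j|$.

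Now interpolate linearly from $I$ to $J$. By (5), no rapidity moves more than $Cd$. By (4) and (7), the vector with entries $V_g(\lambda_j)$ satisfies $GV_g=g'+O(d)$ componentwise along the path. Since $LG\dot\lambda=2\pi(J-I)$ and $G^{-1}$ is doubly stochastic,

$$\Delta g=\frac{2\pi}L\sum_j(J_j-I_j)\big[V_g(\lambda_j)+O(d)\big]. \tag{24}$$

This gives (22). ∎

Since $V_f(k_a)=s_a$, these states have $\Delta f=(1+O(d))\sum p_a$, while $\sum p_a\ge|q|$. Fix a small $q_0$ and let $0<|q|\le q_0$. A state that is not hard either has $\Delta f\ge|q|$, or has $d\le C|q|$, in which case (22) applies. A hard state has $\Delta f\ge-C_1/L\ge-C|q|$. In all cases we obtain the Landau bound

$$1\le(1+C|q|)\frac{\Delta f}{|q|}+C\,\mathbf 1_{\rm hard}. \tag{25}$$

## V. The generating function of the centre of mass

Let $X=\sum_jx_j$, with $x_j\in[0,L)$. Its variance measures the response to a twist [12], and here it can be computed.

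We use Slavnov's scalar product and the Gaudin–Korepin norm [13]. In the normalization (3), for a Bethe state $\lambda$ and any real $\mu$, they read

$$|\langle\psi_\lambda|\psi_\mu\rangle|=L^NW|\det A|,\qquad\|\psi_\lambda\|^2=L^N\det G,$$

$$A_{lk}=\frac{K(x)}L\Big[\frac{c\sin(\delta_k/2)}x-\cos\frac{\delta_k}2\Big],\qquad
W=\prod_{k,l}\frac{|\mu_k-\lambda_l+ic|}{|\lambda_k-\lambda_l+ic|^{1/2}|\mu_k-\mu_l+ic|^{1/2}}. \tag{26}$$

Here $x=\mu_k-\lambda_l$ and $\delta_k=\zeta_\lambda(\mu_k)-2\pi J_k$. The $J_k$ may be any lattice points, since changing them only changes the signs of columns.

Shifting every $\mu_k$ by $\alpha/L$ multiplies $\psi_\mu$ by $e^{i\alpha X/L}$. In this section a prime on $A$ means $d/d\alpha$ at $\alpha=0$.

Write $z_j=Z_\lambda(\lambda_j)$ and $\mathsf Z=\operatorname{diag}(z_j)$, so that $G=\mathsf Z-\mathsf K$. The matrix $\mathsf K$ is positive semidefinite, with entries $O(1/L)$. Thus $G^{-1}-\mathsf Z^{-1}=\mathsf Z^{-1}\mathsf KG^{-1}$ has trace norm $O(1)$. Its entries are $O(1/L)$, as one sees by iterating this identity once. The same holds for principal submatrices of $G$.

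**Lemma 5.** ${\sum}^*S(q)=\dfrac\Gamma\pi\ln L+O(1)$.

*Proof.* The Fourier series of the sawtooth gives ${\sum}^*S=\operatorname{Var}(X/L)$. Take $\mu=\lambda+\alpha/L$ in (26). Then $|\langle e^{i\alpha X/L}\rangle|=W\det A/\det G$ for small $\alpha$. The second derivative of $\ln W$ is $O(N^2/L^2)$, so

$$\operatorname{Var}(X/L)=-\operatorname{tr}G^{-1}A''+\operatorname{tr}(G^{-1}A')^2+O(1).$$

Put $\lambda_{kl}=\lambda_k-\lambda_l$, and note that $L|\lambda_{kl}|\ge|k-l|/C$. Differentiating (26) gives, for $l\ne k$,

$$A'_{lk}=\frac{z_k}{L\lambda_{kl}}+O\Big(\frac{\min(|\lambda_{kl}|,1)}L\Big),\qquad A''_{lk}=O\Big(\frac1{(k-l)^2}+\frac1L\Big).$$

On the diagonal, $A'_{kk}=O(1/L)$ and $A''_{kk}=-z_k^3/12+O(1/L)$.

The matrix $A''$ is bounded by Schur's test. The matrix $A'$ is bounded by the generalized Hilbert inequality [14], which says that $(y_k-y_l)^{-1}$ has norm at most $\pi/b$ for points separated by at least $b$. We may therefore replace $G^{-1}$ by $\mathsf Z^{-1}$ at a cost $O(1)$. This gives

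$$\operatorname{Var}(X/L)=\frac1{12}\sum_kz_k^2-\sum_{k\ne l}\frac1{(L\lambda_{kl})^2}+O(1).$$

Now $L\lambda_{kl}=2\pi(I_k-I_l)/\bar z$, where $\bar z$ is the mean of $Z_\lambda$ between the two rapidities. Also $\bar z^2=\frac12(z_k^2+z_l^2)+O(\lambda_{kl}^2)$. Using $\frac1{12}=\sum_{m\ne0}(2\pi m)^{-2}$, we obtain

$$\operatorname{Var}(X/L)=\sum_k\ \sum_{I'\text{ empty}}\frac{z_k^2}{4\pi^2(I_k-I')^2}+O(1). \tag{27}$$

For the $i$th particle from its nearest edge $k_a$, the inner sum is $Z_a^2/(4\pi^2i)+O(i^{-2}+L^{-1})$. Summing over $i$ and $a$ proves the lemma. ∎

The same formula controls single particle–hole states. The limiting value below is known from [6], but we need a finite size estimate.

**Lemma 6.** Let $\mu$ be obtained by moving $I_j$ to an empty site $I_j+m$, and put $q=2\pi m/L$. If $\tau=|q|\sqrt L$ is small enough, then $|\langle\mu|\rho_q|\lambda\rangle|=z_j(1+O(\tau))$.

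*Proof.* Keep the labels, so that $J_k=I_k$ for $k\ne j$. By (5), $\|\mu-\lambda\|_1\le|q|$. Hence $\delta_k=O(|q|)$ for all $k$, and $\mu_k-\lambda_k=O(|q|/L)$ for $k\ne j$.

Since $\ln W$ is a sum of mixed second differences, $W=1+O(q^2)$. Since $\ln\det G$ has bounded partial derivatives, the two Gaudin determinants agree up to a factor $1+O(|q|)$.

Put $n=J_k-I_l$. When $n\ne0$, (26) gives

$$A_{lk}=-K(\mu_k-\lambda_l)/L+O(|q/n|),\qquad A'_{lk}=O(1/|n|).$$

Moreover $A'_{jj}=\frac{z_j^2}{2\pi m}(1+O(|q|))$. For $k\ne j$ we have $A_{kk}=G_{kk}+O(q^2)$ and $A'_{kk}=O(1)$.

Let $^\circ$ denote deletion of row and column $j$. The matrix $E=A^\circ-G^\circ$ has Hilbert–Schmidt norm $O(\tau)$. Also $\operatorname{tr}(G^\circ)^{-1}E=O(Lq^2+|q|\ln L)=O(\tau)$. So $(A^\circ)^{-1}$ is bounded, and

$$\det A^\circ=(1+O(\tau))\det G^\circ=(1+O(\tau))\det G/z_j.$$

Write $\det A=\sigma\det A^\circ$, where $\sigma$ is the Schur complement. Orthogonality of Bethe states gives $\sigma=0$ at $\alpha=0$.

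Apart from $A_{jj}$, the deleted row and column have $\ell^2$ norm $O(L^{-1/2})$, and their derivatives have norm $O(1)$. In addition $\|(A^\circ)'\|=O(\ln L)$. Thus $\sigma'=A'_{jj}+O(L^{-1/2})$, and

$$|\langle\mu|X/L|\lambda\rangle|=\frac{z_j}{2\pi|m|}(1+O(\tau)).$$

The left side equals $|\langle\mu|\rho_q|\lambda\rangle|/2\pi|m|$. ∎

## VI. Equal time correlations

We now prove Theorem 1. As in Feynman's argument for helium [15], a sum rule and a bound on the spectrum give an upper bound on $S$. Apply $S_q+S_{-q}$ to (25) and use (20). For $0<|q|\le q_0$,

$$S(q)\le\Gamma|q|+Cq^2+C\,[U(q)+U(-q)].$$

By (21), the positive part of $S-\Gamma|q|$ therefore has bounded ${\sum}^*$ over this range.

Next we use the identity

$$\operatorname{Var}n_{[0,x]}={\sum}^*4\sin^2(qx/2)\,S(q). \tag{28}$$

Averaging over $0<x<1$ and using Lemma 2(3) gives ${\sum}^*_{|q|>q_0}S\le C$.

Since ${\sum}^*_{|q|\le q_0}\Gamma|q|=\frac\Gamma\pi\ln L+O(1)$, Lemma 5 now yields

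$${\sum_{|q|\le q_0}}^{\!*}\big(S(q)-\Gamma|q|\big)=O(1).$$

The positive part of this sum is bounded, so the negative part is bounded too. This proves (10). Inserting (10) into (28) gives (11). ∎

## VII. Time dependence and bosonization

To prove Theorem 2 we must show that the spectral weight separates into one line for each edge. We establish this first at very long wavelengths. The sum rule (17) then carries it to the thermodynamic limit.

Put $\mathcal B(q)=|S(q)-\Gamma|q||+U(q)$, so that ${\sum}^*_{|q|\le1}\mathcal B\le C$. Fix $\kappa>1$ and consider the window $\delta\le|q|\le\kappa\delta$. Call a sequence of pairs $(L,\delta)$ *good* if $\delta\to0$, $L\delta\to\infty$, and ${\sum}^*\mathcal B$ over the window tends to zero. Define

$$\mathbb E[F]={\sum_{\rm window}}^{\!\!*}S_q[F],\qquad y=\frac{\Delta f}{|q|},\qquad y_a=\frac{\Delta f_a}{|q|},\qquad m_a=\frac{Z_a^2\ln\kappa}{4\pi^2}.$$

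*Step 1: concentration.* Along a good sequence, goodness and (20) give

$$\mathbb E[1]\to\sum m_a,\qquad\mathbb E[y]\to\sum m_a,\qquad\mathbb E[y_a]\to m_a.$$

Hard states have vanishing weight. All states have $y\ge-o(1)$, and by (25) those that are not hard have $y\ge1-o(1)$. Hence $\mathbb E|y-1|\to0$.

Outside a set of vanishing weight, Lemma 4 therefore applies with $d=O(\delta)$. Up to errors $o(1)$, it gives

$$y_a\ge0,\qquad\sum y_a=1,\qquad\sum s_ay_a=\operatorname{sgn}q,\qquad\frac\omega{|q|}=\sum s_av_ay_a. \tag{29}$$

In any limit law, then, $y_a=0$ unless $s_a=\operatorname{sgn}q$.

By (19) and $|y_a|\le C(y+o(1))$, the third moments $\mathbb E|y_a|^3$ are bounded. So first and second moments pass to the limit. Finally, (17) gives

$$\mathbb E[\operatorname{sgn}(q)\,y_ay_b]=\frac{\ln\kappa}{2\pi}\,\mathcal J_L(f_a,f_b)+o(1). \tag{30}$$

*Step 2: the value of $\mathcal J_L$.* Between $L^{-0.9}$ and $L^{-0.6}$ there are of order $\ln L$ disjoint windows. One of them carries ${\sum}^*\mathcal B=O(1/\ln L)$. Choosing it for each $L$ gives a good sequence on which Lemma 6 applies.

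For $q=2\pi m/L$ and each edge with $s_aq>0$, any of the $|m|$ outermost particles can be moved by $m$ to an empty site. By (24), these states have $y_b=\delta_{ab}+o(1)$. By Lemma 6, their total weight tends to $m_a$.

Together they exhaust $\mathbb E[1]$. So the left side of (30) tends to zero for $a\ne b$, and

$$\lim_{L\to\infty}\mathcal J_L(f_a,f_b)=0\qquad(a\ne b).$$

*Step 3: all good sequences.* The number $\mathcal J_L$ does not depend on the window. Hence, along any good sequence, (29) and (30) give $\mathbb E[y_ay_b]\to0$ for $a\ne b$ with $s_a=s_b$. For $s_a\ne s_b$ this already follows from Step 1.

Every limit law of $(y_a)$ is thus supported on the coordinate unit vectors. The first moments fix its masses to be $m_a$. By (29), the law of $(\operatorname{sgn}q,\omega/q)$ converges to $\sum_am_a\delta_{(s_a,v_a)}$.

*Step 4: the thermodynamic limit.* Choose a subsequence of lengths along which ${\sum}^*\mathcal B$ over every dyadic shell in $|q|\le1$ converges. By Fatou's lemma the limits are summable, so they tend to zero as the shell approaches $q=0$.

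Put $u=\ell q$, and let $L\to\infty$ and then $\ell\to\infty$. Step 3 applies to every window $u_1\le|u|\le u_2$, since a failure of the iterated limit would produce a good sequence violating it. So on $u\ne0$, the ${\sum}^*$ weight of $(u,\omega/q)$ converges to

$$\sum_a\frac{Z_a^2}{4\pi^2}\,\mathbf 1_{s_au>0}\,\frac{du}{|u|}\,\delta_{v_a}.$$

With $\tilde\varphi(u)=\int\varphi(x)e^{iux}dx$, we have

$$\int\varphi(x)\,\ell^2C_L(\ell x,\ell t)\,dx={\sum}^*S_q\big[u^2\tilde\varphi(u)\,e^{-iut\omega/q}\big].$$

By (10), very small and very large $|u|$ contribute uniformly little. The limit is therefore

$$\sum_a\frac{Z_a^2}{4\pi^2}\int_{s_au>0}|u|\,\tilde\varphi(u)\,e^{-iuv_at}\,du=\int\varphi(x)\,C_*(x,t)\,dx.$$

This proves Theorem 2. ∎

At $c=\infty$ we have $Z_a=1$, and (2) at $t=0$ is the non-oscillating part of Eq. (11) of [1]. That equation is printed with a plus sign, whereas Wick's theorem gives the minus sign found here. For $M=1$, $Z_a^2$ is the usual Luttinger parameter. As a further check, (8) with $u=2k$ gives $\sum s_aZ_a^2v_a=4\pi\lim N/L$, which is the ordinary $f$-sum rule.

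The conjectured Eq. (15) of [1] is singular on only two rays, of equal and opposite velocity. Equation (2) is singular on every ray $x=v_at$, and the terms cannot cancel. The conjecture therefore fails whenever the $v_a$ take more than two values. This happens for every $M\ge2$ at sufficiently large finite $c$, because $v_a=2k_a+O(1/c)$.

## VIII. Conclusions

A zero entropy GGE of the Lieb–Liniger gas has two universal signatures at every coupling. Its number variance grows as $\frac1{2\pi^2}\sum Z_a^2\ln x$. Its long wavelength Bragg spectrum consists of lines at $\omega=v_aq$ with weights $Z_a^2|q|/2\pi$, one for each edge with $s_aq>0$. Both are determined by the key momenta $k_a$ through the linear equation (6).

Our results concern the zero entropy limit, in which the intermediate distance regime of [1] extends to infinity. We have not treated the exponential decay at positive entropy. Nor have we determined the oscillating terms, which vanish under the smearing in Theorem 2 and are predicted in [3,4] to have coupling dependent exponents.

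## References

1. G. Goldstein and N. Andrei, arXiv:1405.6365.
2. J. Mossel and J.-S. Caux, arXiv:1203.1305.
3. T. Fokkema, I. S. Eliëns and J.-S. Caux, arXiv:1401.6857.
4. I. S. Eliëns and J.-S. Caux, arXiv:1608.00378.
5. K. K. Kozlowski and V. Terras, arXiv:1101.0844; N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, arXiv:1206.2630.
6. J. De Nardis and M. Panfil, arXiv:1411.4537 and arXiv:1712.06581.
7. H. Duminil-Copin, K. K. Kozlowski, P. Lammers and I. Manolescu, arXiv:2603.06268; OpenAI, *The Gaussian free field limit of the balanced six-vertex model with variance multiplier 1/arcsin(c/2)*, preprint (2026).
8. C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969).
9. T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).
10. F. H. L. Essler, G. Mussardo and M. Panfil, arXiv:1411.5352; see also T. Palmai and R. M. Konik, arXiv:1710.11289.
11. E. Gutkin, Duke Math. J. **49**, 1 (1982).
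12. I. Souza, T. Wilkens and R. M. Martin, Phys. Rev. B **62**, 1666 (2000).
13. N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); V. E. Korepin, Commun. Math. Phys. **86**, 391 (1982).
14. H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) **8**, 73 (1974).
15. R. P. Feynman, Phys. Rev. **94**, 262 (1954).
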